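\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\CP{{\mathbb C}P^2}
\def\CPb{\overline{{\mathbb C}P^2}}
\def\Z{{\mathbb Z}}
\def\Mod{\operatorname{Mod}}
\def\cC{{\mathcal C}}

\begin{document}

\title[~]{Bounding the number of stabilizations of a four dimensional
manifold by the genus of a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Wall showed that closed, simply connected, smooth 4-manifolds with the same intersection form are diffeomorphic once sufficiently many $S^2$-bundles over $S^2$ have been added to each \cite{Wall}. By a stabilization we mean a connected sum with $H=S^2\widetilde\times S^2\cong\CP\#\CPb$. Say that a manifold \emph{dissolves} if it is a connected sum of copies of $\CP$ and $\CPb$, and let $s(X)$ be the least number of stabilizations after which $X$ dissolves. If $X$ and $X'$ have the same Betti numbers $b^\pm$, they are diffeomorphic after $\max\{s(X),s(X')\}$ stabilizations.

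One stabilization suffices for elliptic surfaces and complete intersections \cite{Mand,Moi}, and for the families produced by knot surgery and related constructions \cite{Auck,Akb,BSu}. It does not suffice for contractible manifolds \cite{Kang}. In the closed simply connected case no example with $s(X)>1$ is known (see \cite{Zhang}), and no universal upper bound is known either. We know of two general estimates. Moishezon's \cite{Moi} applies only to complex surfaces, and grows polynomially with $b_2$. The one that follows from quantitative cobordism theory \cite{CDMW} grows with the size of a triangulation, so it is unbounded on every infinite family.

This paper bounds $s(X)$ by means of a fibration of $X$ by surfaces. Every closed oriented 4-manifold has a simplified broken Lefschetz fibration \cite{BSa}, a notion that includes ordinary Lefschetz fibrations. If a simply connected $X$ has one of genus $g$, we prove that
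$$ s(X)\le C_g\,(b_2(X)+1), $$
however complicated the vanishing cycles are (Theorem 2). For fixed $g$ and $b_2$ there can be infinitely many such manifolds, even among symplectic ones \cite{FS}. For a holomorphic Lefschetz fibration we remove the Betti number as well, and obtain
$$ s(X)\le k_g $$
(Theorem 3). Mandelbaum and Moishezon conjectured that a single $\CP$ dissolves every simply connected complex surface. For holomorphic Lefschetz fibrations of each genus, Theorem 3 proves this up to a bounded number of summands. Both theorems imply that one stabilization dissolves sufficiently long non-spin fiber sums. They do not decide whether one stabilization is always enough, and the constants are not explicit.

The method is to count the handles in a cobordism from $X$ to copies of $\CP$ and $\CPb$, in the spirit of Gromov's Morse complexity \cite{Gro}. We build the cobordism by lowering the genus of the fiber, and control its size with the hyperbolic geometry of the curve complex. Complexes of curves were used to build such cobordisms, without bounds, by Islambouli and Klug \cite{IK}. Our treatment of long annuli in the base is related to Bowditch's finiteness theorem for surface bundles \cite{Bow3}. In the last section, the summands released by dissolving one piece are used to dissolve the next. That idea goes back to Mandelbaum \cite{Mand}, and is the one Auckly uses in \cite{Auck}.

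\section*{Assemblies of surface bundles}

All manifolds are smooth, compact and oriented. The letter $C$ denotes a constant that depends only on the genus under discussion. Its value may change from line to line.

Let $M$ be a closed 4-manifold, possibly disconnected. Define $\mu(M)$ to be the least value of $j+k$ for which there is a cobordism with $k$ handles from a disjoint union of $j$ copies of $\CP$ or $\CPb$ to $M$. This is finite by Rokhlin's theorem. It is subadditive under disjoint union and independent of orientation, and it changes by at most $k$ across a cobordism with $k$ handles.

Suppose that a closed hypersurface $Y\subset M$ is the boundary of an abstract 4-manifold $V$ with $k$ handles. Glue $V\times[-1,1]$ to $M\times[0,1]$ along $Y\times[-1,1]\subset M\times\{1\}$. The far end of this cobordism is obtained by cutting $M$ along $Y$ and closing the two new boundaries with $V$ and $\overline V$. The cobordism has one $(4-i)$-handle for each $i$-handle of $V$. We call this operation \emph{capping along $Y$}. In particular, if $B$ and $B'$ have the same boundary and $B'$ has $k$ handles, then
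\begin{equation}\label{replace}
\mu(A\cup B)\le\mu(A\cup B')+\mu(B\cup\overline{B'})+k .
\end{equation}

We will work with manifolds made from two kinds of pieces. A \emph{sheet} is a bundle over a compact connected surface $P$ whose fiber $\Sigma$ is a closed connected oriented surface of genus $h\ge1$. Its size is $1+b_1(P)$.

To describe the second kind, let $E$ be a $\Sigma$-bundle over a circle or a surface, and let $a$ be an essential simple closed curve in $\Sigma$ whose isotopy class is preserved by the monodromy. If $h\ge2$, the space of curves isotopic to $a$ is contractible \cite{Gra}. Hence $a$ extends to a family of curves in the fibers, uniquely up to isotopy, and we can attach a 2-handle to $\Sigma\times I$ along $a$ in every fiber. If $h=1$, the structure group reduces to the affine maps that preserve the slope $a$ \cite{EE}. These act on the solid torus with meridian $a$, so we can fill every fiber with a solid torus. In either case we call the result the \emph{compression} of $E$ along $a$. Its \emph{top} is $E$. Its \emph{bottom} is the bundle of compressed surfaces, whose components have positive genus less than $h$. The bottom is empty if $h=1$. We regard each component of the bottom as a bundle with connected fiber, passing to a double cover of the base when necessary.

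A \emph{round block} is a compression of a bundle over a circle. In genus one, any solid torus bundle over a circle is allowed. A round block has size one.

An \emph{assembly} is a closed 4-manifold made by gluing sheets and round blocks along boundary components, by maps that preserve the fibrations and the orientations of the fibers. Its \emph{size} is the sum of the sizes of the pieces, and its \emph{genus} is the largest genus of a surface fiber. A piece of size $N$ has a handle decomposition with at most $CN$ handles, relative to any union of its boundary components.

Two constructions will be needed. For $w$ in the mapping class group $\Mod(\Sigma)$, let $\|w\|$ be the least number of factors in an expression of $w$ as a product of powers of Dehn twists. If $w$ is a power of the twist about $a$, compress its mapping torus along $a$. The bottom is a trivial bundle, which we close with product sheets over disks. For general $w$, start with a bundle over a disk with $\|w\|$ holes and close each hole in this way. Thus:
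\begin{equation}\label{cap}
\begin{gathered}
\text{the mapping torus of $w$ bounds a union $V'(w)$ of sheets}\\
\text{and round blocks of size at most $C(\|w\|+1)$.}
\end{gathered}
\end{equation}

Next let $M\to S^2$ be a Lefschetz fibration of genus $g\ge1$ with $n$ critical points, lying in distinct fibers. Either chirality is allowed. A neighborhood of a singular fiber is one of finitely many fibered models. For each model fix a filling \eqref{cap} of its boundary. By \eqref{replace}, exchanging a neighborhood for that filling changes $\mu$ by at most $C$.

A simplified broken Lefschetz fibration of genus $g$ may in addition have one circle of indefinite folds. This circle maps to an embedded circle in $S^2$. The fibers have genus $g$ on one side, which contains all of the Lefschetz points, and genus $g-1$ on the other. For $g\ge2$ a neighborhood of the fold is a round block. For $g=1$ it becomes one when the lower side $S^2\times D^2$ is exchanged for $B^3\times S^1$. In all cases we obtain an assembly $M'$ of genus $g$ with
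\begin{equation}\label{lef}
\operatorname{size}(M')\le C(n+1),\qquad \mu(M)\le\mu(M')+C(n+1).
\end{equation}

\section*{Curves in the fiber}

Fix a fiber $\Sigma$ of genus $h\ge1$. A \emph{curve} now means an isotopy class of essential simple closed curves, and $i$ is the geometric intersection number. Let $\cC$ be the curve complex of $\Sigma$, or the Farey complex if $h=1$, and let $d$ be the distance in its 1-skeleton. Call two curves \emph{compatible} if their distance is at most one. We use the following known results.

\begin{description}
\item[\bf Fact 1] Geodesic triangles in the 1-skeleton of $\cC$ are $\delta$-thin for some $\delta$ \cite{MM}. The action of $\Mod(\Sigma)$ is acylindrical: for each $e$ there are $R$ and $N$ such that, given two vertices at distance at least $R$, at most $N$ elements move both of them by at most $e$. See \cite{Bow2}, and \cite[Proposition 5.2]{Osin} for $h=1$.

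\item[\bf Fact 2] A closed edge path of length $\ell$ in $\cC$ is the boundary of a simplicial map of a triangulated disk with at most $C\ell$ triangles. This is a theorem of Webb \cite{Webb}. It is elementary for $h=1$.

\item[\bf Fact 3] Let $h\ge2$. For each $Q$ there is a $K$ with the following property. If $i(a,b)>0$, and $i(\alpha,a)$ and $i(\alpha,b)$ are at most $Q\sqrt{i(a,b)}$, then $\alpha$ is within distance $K$ of a geodesic from $a$ to $b$ \cite[\S\S4, 6]{Bow1}.

\item[\bf Fact 4] There are finitely many conjugacy classes of finite order in $\Mod(\Sigma)$. Each is represented by a periodic isometry $w$ of a metric of constant curvature. Every mapping class that commutes with $w$ has a representative that commutes with $w$ \cite{MH}.

\item[\bf Fact 5] For each $\epsilon>0$ and $\Delta$ there is an $r$ with the following property. A graph with $F$ vertices, of valence at most $\Delta$, on a surface of genus $\tau$ has a set of at most $\epsilon F+r\tau$ edges whose deletion leaves components with at most $r$ vertices. The planar case is due to Lipton and Tarjan \cite{LT}. The general case follows because deleting $O(\sqrt{\tau F})$ vertices makes the graph planar \cite{DV}.
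\end{description}

\begin{lemma}\label{conj}
Suppose that $d(x,wx)\le\ell$ and $d(y,wy)\le\ell$. Then $d(x,zy)\le C(\ell+1)$ for some $z$ commuting with $w$. If $w$ has infinite order, $z$ can be taken to be a power of $w$.
\end{lemma}

\begin{proof}
Suppose first that $w$ has infinite order. Replace $y$ by the point $w^ky$ closest to $x$, and put $D=d(x,y)$. Take $R$ and $N$ from Fact 1 for $e=4\delta$. Let $p$ be a vertex of a geodesic $[x,y]$ at distance more than $N\ell+2\delta$ from both ends, and let $0\le j\le N$. The element $w^j$ moves $x$ and $y$ by at most $N\ell$. Quadrilaterals are $2\delta$-thin, so $w^jp$ is within $2\delta$ of a point $q\in[x,y]$. The choice of $y$ gives
\begin{align*}
D&\le d(x,w^jy)\le d(x,q)+2\delta+d(p,y),\\
D&\le d(w^jx,y)\le d(x,p)+2\delta+d(q,y).
\end{align*}
Hence $d(p,q)\le2\delta$, and $d(p,w^jp)\le4\delta$. The $N+1$ elements $w^j$ are distinct, so no two such vertices $p$ are at distance $R$ or more. This gives $D\le C(\ell+1)$.

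Now let $w$ have finite order, and let $h=1$. If $w=\pm I$, its centralizer is transitive on curves. Otherwise $w$ rotates the Farey tessellation about a triangle or an edge. A path from $x$ to $wx$ must pass through a vertex of that cell, and the same holds for $y$. We may therefore take $z=1$.

Finally let $w$ have finite order $m$, and let $h\ge2$. By Fact 4, $m\le C$. The collar lemma gives a constant $L$ such that every Riemann surface of genus $h$ has a curve of extremal length at most $L$. Call $\alpha$ \emph{balanced} if $i(\alpha,w^j\alpha)\le L$ for all $j$. We claim that there is a balanced curve within $C(\ell+1)$ of $x$.

Choose $a$ and $b$ in the orbit of $x$ with $I=i(a,b)$ maximal. If $I=0$, then $x$ is balanced. Otherwise, take geodesic representatives for the orbit in an invariant hyperbolic metric. Their union is an invariant graph of valence at most $2m$, and each curve passes through at most $mI$ of its vertices. Build a regular neighborhood of this graph from a unit square for each edge and a regular polygon with unit sides for each vertex. Extend the resulting conformal structure to an invariant one on $\Sigma$. Each curve of the orbit is the core of an annulus made from at most $2mI$ of these polygons, so its extremal length is at most $CI$.

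Let $\alpha$ have extremal length at most $L$ in this structure. The square of the intersection number of two curves is at most the product of their extremal lengths \cite[Lemma 5.1]{Min}. Thus $\alpha$ is balanced, and $i(\alpha,a),i(\alpha,b)\le C\sqrt I$. The orbit of $x$ has diameter at most $m\ell$, so Fact 3 proves the claim.

If $\alpha$ is balanced, its orbit is an invariant graph with a bounded number of edges. Triangulating the quotient surface and lifting gives an invariant cell structure on $\Sigma$, with a bounded number of cells, in which $\alpha$ is an edge path. So the pairs $(w,\alpha)$ fall into finitely many $\Mod(\Sigma)$-orbits. The balanced curves for $w$ therefore form finitely many orbits under its centralizer, with representatives at mutual distance at most $C$. Applying the claim to $x$ and to $y$ finishes the proof.
\end{proof}

A \emph{diagram} on a $\Sigma$-bundle over a surface $P$ consists of a finite graph $\Theta\subset P$ together with labels. The interior vertices of $\Theta$ have valence two or three. The graph meets $\partial P$ in vertices of valence one, and no edge has both ends on $\partial P$. Each component of $P-\Theta$ is labelled by a curve in each of its fibers, invariant under parallel transport. The labels on the two sides of an edge must be compatible. The \emph{weight} of the diagram is its number of interior vertices.

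A circle transverse to $\Theta$ inherits a \emph{labelling}. This is a finite set of marks, with labels on the intervals between them that are compatible across each mark. Its \emph{length} is the number of marks.

Fix a periodic representative $w$, of order $m$, for each conjugacy class of finite order. Write its mapping torus as $Y_w=(\Sigma\times S^1)/\Z_m$. A diffeomorphism $u$ commuting with $w$ induces a fiber-preserving diffeomorphism $u\times1$ of $Y_w$. We call these the \emph{symmetries} of $Y_w$.

\begin{lemma}\label{fill}
There is a constant $A$, depending only on $h$, with the following properties.
\begin{enumerate}
\item A labelling of length $\ell$ of the boundary of a disk extends to a diagram of weight at most $A\ell$.
\item Labellings of total length $\ell$ of the boundary of an annulus extend to a diagram of weight at most $A(\ell+1)$, provided that the monodromy has infinite order.
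\item If the monodromy has finite order, the same is true after a symmetry is applied to the labelling of one chosen boundary circle.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the graph dual to the triangulation in Fact 2. A mark between equal labels can be ended in a small loop, using one vertex. A path of length two also needs just one vertex. If $\ell=0$, use a constant label.

For (2) and (3), transport one label from each boundary circle to a common fiber, obtaining curves $x$ and $y$. The monodromy $w$ moves each of them by at most $\ell$. Winding the connecting arc $k$ times around the annulus replaces $y$ by $w^ky$. In case (3), Fact 4 lets us replace $y$ by $zy$ for any $z$ commuting with $w$. By Lemma \ref{conj}, we can label an arc joining the two circles using at most $C(\ell+1)$ marks. Cut along this arc and apply (1).
\end{proof}

\begin{lemma}\label{reglue}
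Cutting a closed 4-manifold along a copy of $Y_w$ and regluing by a symmetry changes $\mu$ by at most $C$.
\end{lemma}

\begin{proof}
Let $U_w$ be the minimal resolution of the complex orbifold $(\Sigma\times D^2)/\Z_m$. Its boundary is $Y_w$. After an equivariant isotopy, $u$ is holomorphic near the points of $\Sigma$ with nontrivial stabilizer, and then $u\times1$ extends over $U_w$. Capping with $U_w$ therefore gives the same manifold before and after regluing. Only finitely many manifolds $U_w$ occur.
\end{proof}

Call an assembly of genus $h$ \emph{labelled} if the following conditions hold. The boundary components of its genus $h$ sheets are exactly the tops of its genus $h$ round blocks. Each genus $h$ sheet carries a diagram whose graph misses the boundary. Along each boundary circle, the label is the curve compressed by the adjacent block.

\begin{lemma}\label{label}
For each assembly $M$ of genus $h$ and size $N$ there is a labelled assembly $M'$, with size and total weight at most $CN$, such that $\mu(M)\le\mu(M')+CN$.
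\end{lemma}

\begin{proof}
Insert product sheets between adjacent round blocks, and merge adjacent sheets of genus $h$. Bottoms have genus less than $h$, so this achieves the first condition, and the size is at most $CN$.

In the base of each genus $h$ sheet, choose a maximal collection of disjoint, pairwise non-parallel, non-contractible circles whose monodromy has finite order. Circles parallel to the boundary are allowed. There are at most $CN$ circles in all. Identify the bundle over each one with some $Y_w$.

Cut the bases along these circles, and let $P$ be one of the resulting surfaces. Put $\tau=1+b_1(P)$. The sum of $\tau$ over all $P$ is at most $CN$. Call the new boundary circles \emph{free}. By maximality, every non-contractible circle in $P$ whose monodromy has finite order is parallel in $P$ to a free circle.

Fix one labelling of the base circle of each $Y_w$, and let $\ell_0$ bound the lengths of these labellings. Consider the diagrams on $P$ that have the required constant label on each old boundary circle, and that restrict on each free circle to the image of the fixed labelling under some symmetry. Such diagrams exist: cut $P$ into a disk, label the cuts using the connectedness of $\cC$, and apply Lemma \ref{fill}(1). Choose one of least weight $F$. We claim that $F\le C\tau$. If $P$ is a sphere then $F=0$, so assume that it is not.

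Put $\epsilon=1/(8A)$, and take $r$ from Fact 5. Delete the edges that meet $\partial P$, together with at most $\epsilon F+r\tau$ others, so that each remaining component has at most $r$ vertices. Let $S_1,S_2,\dots$ be disjoint regular neighborhoods of these components. They contain all of the interior vertices, and their boundary circles have total length
$$\Lambda\le2\epsilon F+(2r+\ell_0)\tau .$$

The disks in $P$ bounded by contractible circles among the $\partial S_i$ are nested or disjoint. By Lemma \ref{fill}(1) and the minimality of $F$, the maximal ones contain at most $A\Lambda$ vertices in all.

If $S_i$ does not lie in one of these disks, add to it the disks bounded by its contractible boundary circles, and call the result $S_i^+$. The surfaces $S_i^+$ are disjoint and have no contractible boundary circles. Counting Euler characteristics shows that at most $\tau$ of them are not annuli. The corresponding $S_i$ contain at most $r\tau$ vertices.

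The remaining $S_i^+$ are annuli, and they fall into at most $3\tau$ parallelism classes. If the monodromy of a class has infinite order, enclose the class in one annulus bounded by two of its own boundary circles. If it has finite order, enclose the class in an annulus bounded by one of its own boundary circles and a free circle. By Lemma \ref{fill}(2),(3) and minimality, these annuli contain at most $A(\Lambda+3\tau(\ell_0+1))$ vertices in all. Altogether,
$$F\le2A\Lambda+C\tau\le F/2+C\tau,$$
which proves the claim.

On the two sides of each cutting circle the labellings differ by a symmetry. Reglue by that symmetry, so that the diagrams match. The result is a labelled assembly $M'$, and Lemma \ref{reglue} gives the estimate for $\mu$.
\end{proof}

\section*{Stabilization}

We now use the labels to lower the genus. Let $M$ be a labelled assembly of genus $h$, with size and weight at most $N$. The first step is to remove the trivalent vertices.

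Reading the labels counterclockwise around a trivalent vertex gives a cyclically ordered triple of pairwise compatible curves. Call its $\Mod(\Sigma)$-orbit the \emph{type} of the vertex. There are finitely many types. Reversing the cyclic order gives the \emph{opposite} type. Let $G$ be the abelian group generated by the types, subject to the relations that opposite types add to zero. Let $\kappa(M)\in G$ be the sum of the types of the trivalent vertices of $M$. Reversing the orientation of every base turns $M$ into $\overline M$ and changes the sign of $\kappa$.

Since $G$ is finitely generated, we can fix finitely many labelled assemblies $M_1,\dots,M_t$ whose classes generate the subgroup spanned by all values of $\kappa$. A subgroup of a finitely generated abelian group is undistorted. Hence there is a disjoint union $M'$ of at most $CN$ copies of the $M_j$ and $\overline{M_j}$ with $\kappa(M\sqcup M')=0$. The manifold $M'\sqcup\overline{M'}$ bounds $M'\times I$, so
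$$\mu(M)\le\mu(M\sqcup M')+CN .$$

The trivalent vertices of $M\sqcup M'$ can now be grouped in pairs of opposite type. For each pair, remove $\Sigma\times D^2$ over a small disk around each vertex and glue the two new boundaries together. On the base, use a reflection that matches the three edges. On the fiber, use a diffeomorphism that matches the three labels. Capping with $\Sigma\times D^2$ reverses this operation, so it changes $\mu$ by at most $C$. When all pairs have been treated, the graph is a union of at most $CN$ disjoint circles. Cutting along them divides the genus $h$ part into sheets of total size at most $CN$, and each of these sheets has a curve preserved by its monodromy.

Let $E\to P$ be one of these sheets, with invariant curve $a$. Its compression along $a$ is a 5-manifold with at most $C(1+b_1(P))$ handles. The boundary of the compression is the union of $E$ and a manifold $E'$, which consists of a round block over each component of $\partial P$ together with the bottom. Use \eqref{replace} to exchange every $E$ for the corresponding $E'$. This changes $\mu$ by at most $CN$. Fibers of genus $h$ now survive only in at most $CN$ pieces $Q_a\cup Q_b$. Each is a pair of round blocks glued along their tops, with $a$ and $b$ compatible.

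If $h=1$, these pieces make up the whole manifold. Each is a bundle over a circle with fiber $S^3$ or $S^1\times S^2$. Both fibers have finite mapping class groups, so there are finitely many such bundles, and $\mu(M)\le CN$.

If $h\ge2$, the curves $a$ and $b$ are equal or disjoint. Form $Q$ from the common top by attaching fiberwise 2-handles along both curves, and then filling any spheres in the bottom fibers with balls. If $a=b$, attach only one handle. Attaching the handles in the two possible orders gives
$$Q=Q_a\cup P_a=Q_b\cup P_b .$$
Each component of $P_a$ or $P_b$ is either a collar or a round block of genus less than $h$. The collars arise where there is no second curve, or where the second curve has become inessential. Glue $P_a$ to $P_b$ along the bottom of $Q$. The result has the same boundary as $Q_a\cup Q_b$, and the union of the two is the double of $Q$. This double bounds $Q\times I$, which has at most $C$ handles. By \eqref{replace}, we may exchange $Q_a\cup Q_b$ for $P_a\cup P_b$ at a cost of at most $C$.

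We have reached an assembly $M''$ of genus less than $h$ and size at most $CN$, with $\mu(M)\le\mu(M'')+CN$. Together with Lemma \ref{label}, induction on the genus proves the following theorem. It makes no assumption on the fundamental group.

\begin{theorem}
For each $g$ there is a constant $C$ such that every assembly $M$ of genus at most $g$ and size $N$ satisfies $\mu(M)\le CN$.
\end{theorem}

To pass from handles to stabilizations, we follow Wall's argument and keep count. Recall that surgery on a circle in a simply connected 4-manifold adds an $S^2$-bundle over $S^2$ as a summand, and that $(S^2\times S^2)\#H\cong H\#H$.

Let $X$ be simply connected. Take a cobordism that realizes $\mu(X)$, and keep only the component containing $X$. Precompose it with a cobordism from the connected sum $X_0$ of the projective planes at its other end, taking $X_0=S^4$ if there are none. This gives a connected cobordism from $X_0$ to $X$ with at most $\mu(X)+1$ handles.

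Order the handles by index, and cancel those of index 0 and 5. The level after the 1-handles is a sum of $X_0$ with copies of $S^1\times S^3$. It can be reached instead by the same number of 3-handles, attached along unknotted spheres. Dually, replace the 4-handles by 2-handles. Then move all of the 2-handles below the 3-handles. The middle level is obtained from $X_0$ by surgery on circles, and from $X$ by surgery on at most $\mu(X)+1$ circles. Adding one more copy of $H$ shows that
\begin{equation}\label{wall}
s(X)\le\mu(X)+2 .
\end{equation}

The Euler characteristic of a genus $g$ fibration with $n$ Lefschetz points is $n+4-4g$, or $n+6-4g$ if there is a fold circle. Hence $n\le b_2(X)+4g$. Combining \eqref{lef}, Theorem 1 and \eqref{wall} proves the first of our two bounds.

\begin{theorem}
For each $g\ge1$ there is a constant $C_g$ with the following property. If a closed, simply connected 4-manifold $X$ has a Lefschetz fibration of genus $g$, possibly achiral, or a simplified broken Lefschetz fibration of genus $g$, then
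$$s(X)\le C_g\,(b_2(X)+1).$$
In particular, two such manifolds with the same intersection form become diffeomorphic after this many stabilizations.
\end{theorem}

\section*{Complex surfaces}

Let $X$ be a simply connected complex surface, and let $f:X\to{\mathbb C}P^1$ be a holomorphic Lefschetz fibration of genus $g$ with $n$ singular fibers, each having one node. We will cut $X$ into pieces of bounded size and dissolve them one at a time. The pieces will release more summands than the cuts consume.

For $g\le1$ it is known that $s(X)\le1$ \cite{Moi}, so let $g\ge2$. Blowing up does not increase $s$, so we may assume that no fiber contains an exceptional sphere. By Theorem 2 we may also assume that $n\ge3$. Three more known results are needed.

\begin{description}
\item[\bf Fact 6] With $\chi_h=(b^++1)/2$, we have $-8(g-1)\le c_1^2\le9\chi_h$. These are the inequalities of Arakelov and of Bogomolov, Miyaoka and Yau \cite{BHPV}.

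\item[\bf Fact 7] A holomorphic map from the hyperbolic plane to Teichm\"uller space does not increase distances, for the Teichm\"uller metric on the target \cite{Roy}.

\item[\bf Fact 8] Vectors $v_1,\dots,v_t\in{\mathbb R}^2$ of sup norm at most $D$, with sum $v$, can be reordered so that $v_1+\dots+v_j$ is within $4D$ of $(j/t)v$ for every $j$. This is Steinitz's lemma \cite{GS}.
\end{description}

Noether's formula gives $12\chi_h=c_1^2+n-4(g-1)$ and $b^-=10\chi_h-c_1^2-1$. With Fact 6, these show that
\begin{equation}\label{betti}
b^\pm(X)\ge\chi_h-1\ge n/12-g .
\end{equation}
Give the set of regular values of $f$ its complete hyperbolic metric.

\begin{lemma}\label{twist}
The monodromy $w$ of a loop of length $\ell$ satisfies $\|w\|\le C(\ell+1)$.
\end{lemma}

\begin{proof}
By Fact 7 there are points $x_0,\dots,x_k=wx_0$ of Teichm\"uller space, with $k\le\ell+1$, such that consecutive points are at distance at most one. By Bers's theorem, choose at each $x_j$ a pants decomposition $\Pi_j$ whose curves have length at most $C$, taking $\Pi_k=w\Pi_0$. Wolpert's inequality bounds the length of $\Pi_{j+1}$ at $x_j$. The collar lemma then gives $i(\Pi_j,\Pi_{j+1})\le C$. (See \cite{Bus} for these three results.) So the pairs $(\Pi_j,\Pi_{j+1})$ lie in finitely many $\Mod(\Sigma)$-orbits.

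Choose $\phi_j$ carrying one of finitely many standard pants decompositions to $\Pi_j$, with $\phi_k=w\phi_0$. Each $\phi_j^{-1}\phi_{j+1}$ lies in one of finitely many double cosets of stabilizers of standard decompositions. In such a stabilizer, the products of powers of the $3g-3$ twists have finite index. Hence $\|\phi_j^{-1}\phi_{j+1}\|\le C$. Since $\|\cdot\|$ is subadditive and invariant under conjugation, $\|w\|=\|\phi_0^{-1}\phi_k\|\le Ck$.
\end{proof}

The hyperbolic base has area $2\pi(n-2)$. Its thin part consists of $n$ cusps and at most $n-3$ collars. Triangulating the thick part (compare \cite[\S4.5]{Bus}) divides the sphere into at most $Cn$ cells, which are triangles, annuli, and disks containing one critical value. Each cell has at most $C$ sides, and each side has length at most $C$.

Let $\epsilon>0$, to be chosen later in terms of $g$. In what follows $C$ does not depend on $\epsilon$. Apply Fact 5 to the planar graph dual to the cells. This gives a union $\Gamma$ of at most $\epsilon n$ sides such that each component of the complement of $\Gamma$ meets at most $r$ cells, where $r$ depends on $\epsilon$ and $g$.

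Cut the sphere along the boundary circles $\gamma$ of a thin regular neighborhood of $\Gamma$. Call the components of that neighborhood \emph{outer regions}, and call the other pieces \emph{small regions}. Every circle $\gamma$ lies on the boundary of a small region, and the outer regions contain no critical values. Let $w_\gamma$ be the monodromy of $\gamma$. Lemma \ref{twist} gives
$$\sum_\gamma(\|w_\gamma\|+1)\le C\epsilon n .$$
The same sum over the boundary of a single small region is at most $Cr$, and a small region contains at most $r$ critical values.

By \eqref{cap}, the 3-manifold $f^{-1}(\gamma)$ bounds $V'(w_\gamma)$. Give this filling a handle decomposition with one 0-handle and no 4-handles. Surgery on circles trades its 1-handles and 3-handles for 2-handles. We obtain a filling $V_\gamma$ with one 0-handle and $b_\gamma\le C(\|w_\gamma\|+1)$ two-handles.

Capping a simply connected manifold with $V_\gamma$ attaches $b_\gamma$ two-handles, followed by a 4-handle. So after $b_\gamma$ surgeries on circles, the manifold becomes the connected sum of its two capped halves. In particular both halves are simply connected. In the presence of at least $b_\gamma+1$ copies of $H$, we can therefore split along $f^{-1}(\gamma)$ by using up $b_\gamma$ of them.

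For each region $R$, let $Z_R$ be $f^{-1}(R)$ with all of its boundary components capped in this way. It is closed and simply connected. Undoing the surgeries in the caps and exchanging the singular fibers as in \eqref{lef} turns $Z_R$ into an assembly. Theorem 1, \eqref{wall} and a count of handles then give
\begin{align*}
&s(Z_R)\le Cr\quad\text{and}\quad b_2(Z_R)\le Cr &&\text{if $R$ is small},\\
&s(Z_R)\le C\epsilon n+2 &&\text{if $R$ is outer},\\
&\textstyle\sum_{R\text{ outer}}b_2(Z_R)\le C\epsilon n .
\end{align*}
Splitting along all of the circles shows that $\sum_Rb^\pm(Z_R)\ge b^\pm(X)$.

For a small region $R$, put
$$\beta_R=\sum_{\gamma\subset\partial R}b_\gamma,\qquad
v_R=\big(b^+(Z_R)-\beta_R,\ b^-(Z_R)-\beta_R\big).$$
These vectors have norm at most $Cr$. By \eqref{betti} and the estimates above, both coordinates of their sum $v$ are at least $n/12-g-C\epsilon n$. Now choose $\epsilon$, depending only on $g$, so small that both coordinates of $v$ are at least $-g$, and also at least $s(Z_R)-g-2$ for every outer region $R$. This fixes $r$. By Fact 8, the small regions can be ordered so that both coordinates of every partial sum of the $v_R$ are at least $-g-Cr$.

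Start with $X\#kH$, and regard its $k$ copies of $\CP$ and $k$ copies of $\CPb$ as a reserve. Treat the small regions in order. For a region $R$, first split along those of its boundary circles that have not yet been used. This takes at most $\beta_R$ summands of each kind from the reserve, and makes $Z_R$ a connected summand. Then dissolve $Z_R$, which adds $b^+(Z_R)$ copies of $\CP$ and $b^-(Z_R)$ copies of $\CPb$ to the reserve. Both moves are possible if the reserve initially has at least $\beta_R+1+s(Z_R)\le Cr$ summands of each kind. It always has at least $k-g-Cr$. So a value of $k\ge g+2$ that depends only on $g$ carries us through all of the small regions.

At the end only the $Z_R$ for outer regions remain, and the reserve is at least $(k,k)+v$. By the choice of $\epsilon$, this is enough to dissolve each of them. We have proved the second bound.

\begin{theorem}
For each $g$ there is an integer $k_g$ such that every simply connected complex surface with a holomorphic Lefschetz fibration of genus $g$ dissolves after $k_g$ stabilizations. Any two such surfaces with the same $b^+$ and $b^-$ become diffeomorphic after $k_g$ stabilizations.
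\end{theorem}

A fiber sum supplies its own reserve. Let $X$ be a fiber sum, with arbitrary gluing maps, of $m\ge2$ Lefschetz fibrations $X_1,\dots,X_m$ of genus $g\ge1$. Suppose that the complement of a fiber in each $X_i$ is simply connected. Then $X$ and all of the partial sums are simply connected. Let $X'$ be the sum of the first $m-1$. Capping the last neck with $\Sigma\times D^2$ is Mandelbaum's cobordism, which has one 2-handle, $2g$ three-handles and one 4-handle. Its middle level shows that the sum of $X$ with one $S^2$-bundle is the sum of $X'\#X_m$ with $2g$ such bundles.

If $X$ is not spin, the two $S^2$-bundles over $S^2$ are interchangeable as summands \cite{Wall}, and so $X\#H\cong X'\#X_m\#2gH$. Each further neck can be split in the same way, with a net gain of $2g-1$ copies of $H$. Thus $X\#H$ is the sum of the $X_i$ with at least $m$ copies of $H$. If $X$ is spin, the same holds for $X\#2H$. The result dissolves as soon as $m\ge\max_i s(X_i)$, and Theorems 2 and 3 give the following.

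\begin{corollary}
Let $X$ be such a fiber sum. Suppose that $m\ge C_g(b_2(X_i)+1)$ for all $i$, or that every $X_i$ is holomorphic and $m\ge k_g$. Then $X$ dissolves after one stabilization if it is not spin, and after at most two if it is spin.
\end{corollary}

\end{document}
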